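\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\unit}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Monotone supercongruent maps]{Monotone supercongruent maps on arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the monotone supercongruent maps on the positive cone of an arbitrary $C^*$-algebra. They are the functional calculi by center-valued functions which satisfy two matrix monotonicity conditions in each irreducible representation. Nagisa and Watatani proved this for infinite-dimensional factors; here neither a unit nor projections are needed. Every such map is normal, and all of them are concave exactly when the algebra has no non-zero subhomogeneous ideal. We also treat their question on operator means without upper semi-continuity. On a ${\rm II}_1$ factor we give a formula for all of them. On an infinite factor we find the least and the greatest one with given scalar values, and show that their number is either one or at least $2^{2^{\aleph_0}}$.
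\end{abstract}

\section{Introduction}
We study when a non-linear map on the positive cone $A^+$ of a $C^*$-algebra $A$ is a functional calculus. A map $\varphi:A^+\to A^+$ is {\it monotone} if $\varphi(a)\le\varphi(b)$ whenever $a\le b$. It is {\it supercongruent} if
\[ c\varphi(a)c\le\varphi(cac)\qquad(a,c\in A^+,\ \|c\|\le1). \]
Nagisa-Watatani \cite[Theorem 4.2]{NW} proved that, on an infinite-dimensional factor, the maps with both properties are the Borel functional calculi by the functions $f$ which are operator monotone on $(0,\infty)$ and satisfy $0\le f(0)\le f(0+)$. Hansen-Moslehian-Najafi \cite{HMN} obtained a related characterization of operator convex functions. Hansen-Ji-Tomiyama \cite{HJT} and Osaka-Silvestrov-Tomiyama \cite{OST} determined the continuous scalar functions which are monotone on a given $C^*$-algebra. In those two papers the map is a functional calculus by assumption. We know of no extension of the theorem of Nagisa and Watatani beyond factors.

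Three new features appear for a general $C^*$-algebra. There may be no projections, on which the proof in \cite{NW} relies. The function takes values in the center, and finite-dimensional representations allow functions which are not operator monotone. Moreover, the function may jump at $0$, although the range projection of an element need not lie in $A$.

In this paper we remove every hypothesis on the algebra. Theorem \ref{main} says that $\varphi$ is monotone and supercongruent if and only if it is the functional calculus by a function $f$, with values in the center of the multiplier algebra, such that $f(t)$ and $-f(t)/t$ are $n$-monotone in every irreducible representation of dimension $n\le\infty$. The functional calculus is defined as a supremum of continuous ones. We decide which $f$ occur for Rickart $C^*$-algebras, which include all von Neumann algebras, for separable $C^*$-algebras, and for $C^*$-algebras with trivial center. We also prove automatic normality, and find exactly when concavity is automatic.

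Finally we consider the axioms of Kubo-Ando \cite{KA} for operator means. Nagisa and Watatani asked how to represent a mean of non-invertible operators if upper semi-continuity is not assumed \cite[Corollary 4.5, Remark 4.6]{NW}. We give optimal lower and upper bounds in terms of Ando's absolutely continuous part \cite{An} and the shorted operator \cite{AT}. The bounds coincide on a ${\rm II}_1$ factor. On an infinite factor, a jump of the scalar values leaves at least $2^{2^{\aleph_0}}$ possibilities. Chansangiam-Lewkeeratiyutkul \cite{CL} weakened the continuity axiom to a form of separate continuity for operator sequences. Our result reduces it to two limits of real numbers.

\section{Functional calculus by center-valued functions}
In this section we introduce the functions which occur in the main theorem. Let $A$ be a non-zero $C^*$-algebra, $M(A)$ its multiplier algebra with unit $\unit$, and $Z$ the center of $M(A)$. The letter $\pi$ always denotes an irreducible representation of $A$, extended to $M(A)$. These representations determine the order of $M(A)$ and are scalar on $Z$. We write $r(x)$ for the range projection of a Hilbert space operator $x$. We refer to \cite{Pe} for standard facts on $C^*$-algebras and to \cite{Bh} for operator monotone functions.

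\begin{definition}\rm
A real function on $(0,\infty)$ is {\it $n$-monotone} if it preserves the order of positive invertible $n\times n$ matrices. Let $\Q_n$ be the set of increasing functions $g:[0,\infty)\to[0,\infty)$ such that $g(t)$ and $-g(t)/t$ are $n$-monotone on $(0,\infty)$. Put $\Q_\infty=\bigcap_n\Q_n$.
\end{definition}

The sets $\Q_n$ decrease with $n$ and are closed under pointwise limits. Every $g\in\Q_1$ satisfies
\begin{equation}\label{qc}
\lambda g(t)\le g(\lambda t)\le g(t)\qquad(0\le\lambda\le1),
\end{equation}
so it is continuous on $(0,\infty)$. For $g\ge0$, the integral representations of L\"owner's theory show that $g$ is operator monotone on $(0,\infty)$ if and only if $-g(t)/t$ is. Hence $\Q_\infty$ is the class of functions in \cite[Theorem 4.2]{NW}.

Apart from the jump at $0$, the next lemma is known; see \cite{HP}, \cite{OT}. An equivalent pair of conditions appears in \cite{FM} for means of matrices of a fixed order.

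\begin{lemma}\label{matrix}
Let $g:[0,\infty)\to[0,\infty)$ be a function.
\begin{enumerate}
\item[$(1)$] For finite $n$, the function $-g(t)/t$ is $n$-monotone if and only if $cg(a)c\le g(cac)$ for all invertible $a,c\in M_n(\mathbb C)^+$ with $\|c\|\le1$.
\item[$(2)$] If $\dim H=n\le\infty$ and $g\in\Q_n$, then the Borel functional calculus by $g$ is monotone and supercongruent on $B(H)^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h(t)=g(t)/t$. For invertible $x$ we have $g(xx^*)=xh(x^*x)x^*$. Taking $x=ca^{1/2}$ gives
\[ g(cac)-cg(a)c=ca^{1/2}\bigl(h(a^{1/2}c^2a^{1/2})-h(a)\bigr)a^{1/2}c. \]
Every invertible $b$ with $0\le b\le a$ has the form $a^{1/2}c^2a^{1/2}$. This proves (1), and it proves (2) for invertible operators.

Let $g_+$ and $g_0$ agree with $g$ on $(0,\infty)$, with $g_+(0)=g(0+)$ and $g_0(0)=0$. By norm continuity, $g_+$ has both properties on all of $B(H)^+$. If $0\le x\le g_+(b)$ and $r(x)\le r(b)$, then compression by $r(b)$ gives $x\le g_0(b)$. Apply this to $x=g_0(a)$ with $a\le b$, and to $x=cg_0(a)c$ with $b=cac$. Thus $g_0$ has both properties. So does $g$, being a convex combination of $g_0$ and $g_+$.
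\end{proof}

\begin{definition}\rm
A function $f:[0,\infty)\to Z^+$ is {\it admissible} if $f(0)\in A$ and, for every $\pi$, the scalar function $f_\pi(t)=\pi(f(t))$ belongs to $\Q_{\dim\pi}$.
\end{definition}

Let $G:[0,\infty)\to Z$ be norm continuous and $a\in A^+$. In the commutative $C^*$-algebra generated by $a$ and $Z$ we define $G(a)$ by $\omega(G(a))=\omega(G(\omega(a)))$ for all characters $\omega$. Polynomial approximation shows that $\pi(G(a))=G_\pi(\pi(a))$, and that $G(a)\in A$ if $G(0)\in A$.

An admissible $f$ satisfies \eqref{qc}, so it is locally bounded and norm continuous on $(0,\infty)$. We shall always write
\[ F=f-f(0),\quad u_n(t)=\min(1,nt),\quad f_n=f(0)+u_nF,\quad \hat f(t)=tf(t). \]
The functions $f_n$ and $\hat f$ are norm continuous on $[0,\infty)$, and $f_n(a)$ is an increasing sequence in $A^+$.

\begin{definition}\rm
For an admissible $f$ and $a\in A^+$ we put
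\[ f(a)=\sup_n f_n(a) \]
if this least upper bound exists in $M(A)_{sa}$. We say that $f$ {\it acts on} $A$ if $f(a)$ exists and belongs to $A$ for every $a\in A^+$.
\end{definition}

If $f$ is norm continuous at $0$, it acts on $A$, and $f(a)$ is the continuous functional calculus. If $A$ is a von Neumann algebra, $f(a)$ is a strong limit; for scalar $f$ it is the Borel functional calculus.

\begin{example}\rm
On $\ell^\infty$ the function $f(t)=(t^{1/m})_m$ gives $f(a)=(a_m^{1/m})_m$. Let $\pi$ be the limit along a free ultrafilter and $a_m=\theta^m$ with $0<\theta<1$. Then $\pi(a)=0$ and $\pi(f(a))=\theta$. So $\pi(f(a))$ need not be a function of $\pi(a)$. The same $f$ is admissible for the algebra of convergent sequences, but does not act on it, by Corollary \ref{separable} below.
\end{example}

The following fact is standard.

\begin{lemma}\label{cong}
Let $(x_\nu)$ be an increasing net of positive elements of a unital $C^*$-algebra $B$ with supremum $x$ in $B_{sa}$. Then $\sup_\nu cx_\nu c=cxc$ for every $c\in B^+$.
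\end{lemma}
\begin{proof}
This is clear for invertible $c$. In general, let $y\ge cx_\nu c$ for all $\nu$. There is a constant $K$ with $(c+\eps)x_\nu(c+\eps)\le y+K\eps$ for all $\nu$ and $0<\eps<1$. Hence $(c+\eps)x(c+\eps)\le y+K\eps$, and we let $\eps\to0$.
\end{proof}

A projection $q\in A$ is the {\it support} of $b\in A^+$ if $qb=b$, and $cb=0$ implies $cq=0$ for $c\in A$. The implication then holds for $c\in M(A)$ as well. We write $q=s(b)$. A unital $C^*$-algebra is {\it Rickart} if every positive element has a support. We need the following theorem of Ara and Goldstein.

\begin{theorem}[\cite{AG}]\label{AG}
Let $B$ be a Rickart $C^*$-algebra and $(e_n)$ an increasing sequence of projections with supremum $e$ among the projections of $B$. Then $e$ is the supremum of $(e_n)$ in $B_{sa}$.
\end{theorem}

\section{Characterization of monotone supercongruent maps}
In this section we prove the main theorem. Its condition (2) says that $\varphi(a)$ is given by $f$ on the range of $a$, and by $f(0)$ on the annihilator of $a$. These two pieces need not exhaust a representation space. The main point is that they still force $\varphi(a)$ to be the supremum $f(a)$. The first step of the proof adapts the argument with commuting projections in \cite{KA} and \cite{NW}.

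\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra and $\varphi:A^+\to A^+$ a map. The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\varphi$ is monotone and supercongruent.
\item[$(2)$] There is an admissible $f$ such that, for all $a\in A^+$ and all $c\in A$ with $ca=0$,
\[ a\varphi(a)=\hat f(a),\qquad c\varphi(a)=cf(0). \]
\item[$(3)$] There is an admissible $f$ which acts on $A$ and satisfies $\varphi(a)=f(a)$ for all $a\in A^+$.
\end{enumerate}
The function $f$ is unique, and is the same in $(2)$ and $(3)$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): Represent $A$ faithfully and non-degenerately, so that $M(A)\subset A''$. If $x\ge0$ and $p$ is a projection with $pxp\le x$, then the positive operator $x-pxp$ has zero $p$-corner, whence $px=xp$. By Kaplansky's density theorem we obtain:
\begin{itemize}
\item[$(*)$] If $x\ge0$ and $cxc\le x$ for all positive contractions $c$ of a $C^*$-subalgebra $D$, then $x$ commutes with $D$.
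\end{itemize}

{\it Step 1.} For a positive contraction $c\in C^*(a)$ we have $c\varphi(a)c\le\varphi(cac)\le\varphi(a)$. So $\varphi(a)$ commutes with $a$. Then $c_n=u_n(a+\varphi(a))$ commutes with $a$, and for $0\le\lambda\le1$,
\[ \lambda c_n\varphi(a)c_n\le\varphi(\lambda c_nac_n)\le\varphi(\lambda a). \]
Letting $n\to\infty$ we get $\lambda\varphi(a)\le\varphi(\lambda a)$. It follows that $\varphi$ is bounded on bounded sets. Otherwise there is a bounded sequence $(a_n)$ with $\|\varphi(a_n)\|\ge4^n$, which contradicts $\varphi(\sum_m2^{-m}a_m)\ge2^{-n}\varphi(a_n)$.

{\it Step 2.} The set $\Lambda=\{e\in A^+:\|e\|<1\}$ is upward directed. Let $f(t)\in A''$ be the strong limit of the increasing net $(\varphi(te))_{e\in\Lambda}$. Then $f(0)=\varphi(0)$. By Step 1, $f$ satisfies \eqref{qc}, and $\varphi(a)\le f(t)$ whenever $\|a\|\le t$. For a positive contraction $c\in A$ we have $c\varphi(te)c\le\varphi(tcec)\le\varphi(tc^2)$. Hence
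\begin{equation}\label{fc}
cf(t)c\le\varphi(tc^2)\le f(t).
\end{equation}
By $(*)$, $f(t)$ is central in $A''$.

{\it Step 3.} Let $a\in A^+$ and $0<\eps<s\le t$. Let $P$ be the spectral projection of $a$ for a Borel subset of $[s,t]$. Choose a continuous $g$ with $0\le g\le1$, equal to $1$ on $[s,t]$ and to $0$ outside $[s-\eps,t+\eps]$, and put $c=g(a)$. Since $(s-\eps)c^2\le a$ and $\|cac\|\le t+\eps$, Step 2 gives
\[ cf(s-\eps)c\le\varphi(a),\qquad c\varphi(a)c\le f(t+\eps). \]
Compressing by $P$ and letting $\eps\to0$, we get
\begin{equation}\label{local}
f(s)P\le\varphi(a)P\le f(t)P.
\end{equation}
Take $s=t$ and $a=te$ with $e\in A^+$. Then \eqref{local} shows that $f(t)b=\varphi(te)b\in A$ whenever $b\in A^+$ and $eb=b$. The elements $b$ admitting such an $e$ are dense in $A^+$, so $f(t)\in Z$. Next apply \eqref{local} to fine partitions of $[\eps,\|a\|]$. The norm continuity of $f$ on this interval gives $a\varphi(a)=\hat f(a)$ on the corresponding spectral subspace. Since $\eps$ is arbitrary, $a\varphi(a)=\hat f(a)$.

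{\it Step 4.} Let $c\in A^+$ be a contraction with $ca=0$. Then $c^{1/n}\varphi(a)c^{1/n}\le\varphi(0)$ for all $n$, so $r(c)(\varphi(a)-f(0))r(c)\le0$. As $\varphi(a)\ge f(0)$, this gives $c\varphi(a)=cf(0)$. For general $c$, use a multiple of $c^*c$.

{\it Step 5.} Fix $\pi$ and a subspace $L$ of finite dimension $n$ in its Hilbert space. By Kadison's transitivity theorem, each positive operator $\alpha$ on $L$ is the restriction of $\pi(a)$ for some $a\in A^+$ with $\|a\|=\|\alpha\|$. If $\alpha$ is invertible, Step 3 shows that $\pi(\varphi(a))$ restricts to $f_\pi(\alpha)$ on $L$.

Given invertible $\alpha\le\beta$, lift $\alpha$ and $\beta-\alpha$ in this way. Monotonicity gives $f_\pi(\alpha)\le f_\pi(\beta)$. Lifting an invertible positive contraction $\gamma$, we get $\gamma f_\pi(\alpha)\gamma\le f_\pi(\gamma\alpha\gamma)$. By Lemma \ref{matrix}, $f_\pi\in\Q_n$. Thus $f$ is admissible.

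\medskip
(2) $\Rightarrow$ (3): For $a\in A^+$ put $x_a=\varphi(a)-f(0)\in A$, and put $k_\pi=\inf_{t>0}F_\pi(t)$. The self-adjoint element $x_a$ commutes with $a$, because $ax_a=\hat F(a)$ is self-adjoint. Also
\begin{equation}\label{ann}
c\in M(A),\ ca=0\quad\Longrightarrow\quad cx_a=0,
\end{equation}
as one sees by multiplying $c$ on the left by elements of $A$.

{\it Step 6.} Regard $a$, $x_a$ and $Z$ as functions on the spectrum of the commutative $C^*$-algebra they generate. On the open set $V=\{\omega:\omega(a)>0\}$ we have $\omega(x_a)=\omega(F(\omega(a)))$. By \eqref{ann}, $x_a$ vanishes outside the closure of $V$. By continuity, $0\le x_a\le F(a+\eps)$ for every $\eps>0$. Letting $\eps\to0$ in the representation $\pi$, we obtain
\begin{equation}\label{upper}
\pi(x_a)\le F_\pi(\pi(a))+k_\pi.
\end{equation}
Moreover $f_n(a)-f(0)=u_n(a)x_a\le x_a$. It remains to prove that $x_a$ is the least upper bound of this sequence.

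{\it Step 7.} For $\delta>0$ consider the closed ideal
\[ J_\delta=\{b\in A:\pi(b)=0\text{ whenever }k_\pi<\delta\}. \]
We claim that each $b\in J_\delta^+$ has a support in $A$, which lies in $J_\delta$.

If $k_\pi\ge\delta$, then $\pi(x_b)$ coincides with $F_\pi(\pi(b))$ on the closed range of $\pi(b)$, and is at least $\delta$ there. If $k_\pi<\delta$, then $\pi(b)=0$. Hence $(\delta-x_b)_+b=0$, and \eqref{ann} gives $(\delta-x_b)_+x_b=0$. So the spectrum of $x_b$ does not meet $(0,\delta)$, and $q=\chi_{[\delta,\infty)}(x_b)$ is a projection in $A$.

Since $(\delta-x_b)_+=\delta(\unit-q)$, we have $qb=b$. If $cb=0$, then $cx_b=0$, so $cq=0$. Finally, if $k_\pi<\delta$, then $\pi(x_b)\le k_\pi$ by \eqref{upper}, so $\pi(q)=0$. The claim follows.

{\it Step 8.} Let $y\in M(A)_{sa}$ satisfy $y\ge u_n(a)x_a$ for all $n$. Then $y\ge0$ and $\pi(y)\ge F_\pi(\pi(a))$, so $\pi(x_a-y)\le k_\pi$ by \eqref{upper}. Suppose that $x_a\not\le y$, and choose $\delta>0$ with
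\[ d=(x_a-y-\delta)_+\ne0. \]
The image of $d$ in $M(A)/A$ is zero, and $\pi(d)=0$ if $k_\pi<\delta$. Thus $d\in J_\delta$.

Let $D$ be the separable $C^*$-algebra generated by $\unit,a,x_a,y$. Let $w$ be a strictly positive element of $D\cap J_\delta$, and put $p=s(w)\in J_\delta$. Then $pv=v$ for all $v\in D\cap J_\delta$; in particular $pd=d$. For $v\in D$ we have $(\unit-p)vw=0$, hence $(\unit-p)vp=0$. Therefore $p$ commutes with $D$.

By Step 7, $B=pAp\subset J_\delta$ is a Rickart $C^*$-algebra. In $B$ put
\[ a'=pa,\quad x'=px_a,\quad e=s(a'),\quad e_n=s((a'-1/n)_+). \]
The projections $e_n$ increase and satisfy $e_n\le e$. A projection majorizing all of them fixes every $(a'-1/n)_+$, hence fixes $a'$ and majorizes $e$. By Theorem \ref{AG}, $e=\sup_ne_n$ in $B_{sa}$.

Since $u_n(a')$ fixes $(a'-1/n)_+$, it fixes $e_n$, and so $e_n\le u_n(a')$. Therefore
\[ x'^{1/2}e_nx'^{1/2}\le pu_n(a)x_a\le py. \]
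Lemma \ref{cong} gives $x'^{1/2}ex'^{1/2}\le py$. But $(p-e)a=0$, so $ex'=x'$ by \eqref{ann}. Hence $px_a\le py$, and $d=pd=0$. This contradiction proves that $\varphi(a)=f(a)$.

\medskip
(3) $\Rightarrow$ (1): The operators $\pi(f_n(a))$ increase strongly to $f_\pi(\pi(a))$. Thus
\begin{equation}\label{sandwich}
\pi(f_n(a))\le f_\pi(\pi(a))\le\pi(\varphi(a)).
\end{equation}
Let $a\le b$ and let $c\in A^+$ be a contraction. Lemma \ref{matrix} and \eqref{sandwich}, applied to all $\pi$, give $f_n(a)\le\varphi(b)$ and $cf_n(a)c\le\varphi(cac)$. Take the supremum over $n$ and use Lemma \ref{cong}.

For uniqueness, note that (2) implies (3) with the same $f$. Under (3), we have $f(0)=\varphi(0)$, and $a^{1/2}\varphi(a)a^{1/2}=\hat f(a)$ by Lemma \ref{cong}. Choosing $a$ with $t$ in the spectrum of $\pi(a)$ determines $f_\pi(t)$ for $t>0$.
\end{proof}

The proof gives more: one of the two hypotheses is often needed only for commuting elements.

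\begin{corollary}
Let $A$ be a unital $C^*$-algebra without finite-dimensional irreducible representations. Suppose that $\varphi:A^+\to A^+$ satisfies the inequalities of monotonicity and supercongruence for commuting pairs, and satisfies one of them for all pairs. Then it satisfies both for all pairs.
\end{corollary}
\begin{proof}
With $f(t)=\varphi(t\unit)$, Steps 1--4 use only commuting pairs. Step 5 shows that $f_\pi$ or $-f_\pi(t)/t$ is operator monotone. In either case $f_\pi\in\Q_\infty$, so condition (2) holds.
\end{proof}

\section{Some classes of $C^*$-algebras and automatic properties}
By Theorem \ref{main}, the monotone supercongruent maps correspond bijectively to the admissible functions which act on $A$. In this section we first identify these functions for three classes of algebras.

\begin{corollary}
If $A$ is a Rickart $C^*$-algebra, for example an $AW^*$-algebra or a von Neumann algebra, then every admissible function acts on $A$.
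\end{corollary}
\begin{proof}
Let $C$ be a maximal abelian $*$-subalgebra containing $a\in A^+$. It contains $Z$. It also contains $s(a)$, since $(\unit-s(a))va=0$ implies $(\unit-s(a))vs(a)=0$ for $v\in C$. Maximal abelian $*$-subalgebras of Rickart $C^*$-algebras are monotone $\sigma$-complete \cite{SW}. So the sequence $f_n(a)-f(0)$ has a supremum $x$ in $C_{sa}$. We have $0\le x\le\|F(\|a\|)\|s(a)$, and $ax=\hat F(a)$ by Lemma \ref{cong} in $C$. Thus $\varphi(a)=f(0)+x$ satisfies (2) of Theorem \ref{main}.
\end{proof}

The next corollary covers all simple, and more generally all prime, $C^*$-algebras.

\begin{corollary}\label{trivial}
Suppose that $Z=\mathbb C\unit$, and let $n=\sup_\pi\dim\pi$. The admissible functions are the $g\in\Q_n$, with $g(0)=0$ if $A$ is not unital. Put $k=g(0+)-g(0)$ and $G=g-k\chi_{(0,\infty)}$. Then $g$ acts on $A$ if and only if $k=0$ or every element of $A^+$ has a support in $A$. In that case
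\[ g(a)=G(a)+k\,s(a), \]
where the last term is omitted if $k=0$.
\end{corollary}
\begin{proof}
If $g$ acts and $k>0$, then $J_k=A$, and Step 7 provides the supports. Conversely, $G$ is continuous, and the displayed formula satisfies (2) of Theorem \ref{main}.
\end{proof}

For an infinite-dimensional factor this is \cite[Theorem 4.2]{NW}. For $M_n(\mathbb C)$ it gives exactly the class $\Q_n$.

\begin{corollary}\label{separable}
Let $A$ be separable. An admissible $f$ acts on $A$ if and only if, for every $\delta>0$, there are $t>0$ and a central projection $z\in A$ with $\dim zA<\infty$ and
\[ \|(f(t)-f(0))(\unit-z)\|\le\delta. \]
In particular, if $A$ has no non-zero finite-dimensional direct summand, every monotone supercongruent map is a continuous functional calculus by a center-valued function.
\end{corollary}
\begin{proof}
Assume the condition. The sequence $f_n(a)z$ is eventually constant, and $\|(f_m(a)-f_n(a))(\unit-z)\|\le\delta$ for $m,n\ge1/t$. So $f_n(a)$ converges in norm, and its limit is $f(a)$.

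Now suppose that $f$ acts and that the condition fails for $\delta$. Put $v_j=(F(1/j)-\delta)_+$ and $I_j=\overline{v_jA}$. Each ideal $I_j$ is infinite-dimensional, since otherwise its unit would serve as $z$.

Let $C=C_0(Y)$ be a maximal abelian $*$-subalgebra of $A$. As $ZC\subset C$, elements of $Z$ act as continuous functions on $Y$. If $x\in I_j$ commutes with $v_jC$, then $v_j(xc-cx)=0$ for $c\in C$. Since $xc-cx\in I_j$, it follows that $x\in C$. Thus $C\cap I_j$ is maximal abelian in $I_j$, and so it is infinite-dimensional. Consequently $\{y\in Y:v_j(y)>0\}$ is infinite.

Choose distinct points $y_j$ with $v_j(y_j)>0$. There is an infinite $N\subset\mathbb N$ such that the $y_j$, $j\in N$, have pairwise disjoint neighborhoods. Take pairwise orthogonal positive contractions $b_j\in C$ with $b_j(y_j)=1$ for $j\in N$. For $T\subset N$ put $a_T=\sum_{j\in T}b_j/j$ and $x_T=f(a_T)-f(0)$.

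By Theorem \ref{main}, $b_j^2x_T=0$ for $j\in N\setminus T$. For $j\in T$, the element $b_j^2x_T=jb_j\hat F(a_T)$ of $C$ takes the value $F(1/j)(y_j)>\delta$ at $y_j$. Hence $\|x_T-x_{T'}\|>\delta$ for $T\ne T'$, which contradicts separability.
\end{proof}

We turn to the automatic properties which were obtained for infinite-dimensional factors in \cite[Corollary 4.3]{NW}. Normality and continuity survive in general.

\begin{corollary}
Let $\varphi$ be monotone and supercongruent on any $C^*$-algebra $A$. If an increasing net $(a_\nu)$ in $A^+$ has supremum $a\in A^+$ in $M(A)_{sa}$, then $\varphi(a)=\sup_\nu\varphi(a_\nu)$. If $A$ is unital, $\varphi$ is norm continuous on the invertible elements.
\end{corollary}
\begin{proof}
On invertible elements, $\varphi$ is locally equal to some $f_n$, which proves the last assertion. Let $y\ge\varphi(a_\nu)$ for all $\nu$, and fix $n$ and $\eta>0$. Choose a polynomial $P$ of degree $m$, with coefficients in $Z_{sa}$, which is within $\eta$ of $f_n$ on $[0,\|a\|]$. With $d_\nu=a-a_\nu$, telescoping gives
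\[ P(a)-P(a_\nu)=\sum_{i=0}^{m-1}w_{i,\nu}d_\nu a^i, \]
where the $w_{i,\nu}$ are uniformly bounded. For $d\ge0$ we have $2\,{\rm Re}(wda^i)\le\eps wdw^*+\eps^{-1}a^ida^i$. Hence there is $K$, independent of $\nu$, such that
\[ f_n(a)\le f_n(a_\nu)+3\eta+K\sum_ia^id_\nu a^i\le y+3\eta+K\sum_ia^id_\nu a^i. \]
By Lemma \ref{cong}, the last sum decreases with infimum $0$. So $f_n(a)\le y+3\eta$, and therefore $\varphi(a)\le y$.
\end{proof}

Concavity does not survive. Recall that a $C^*$-algebra is {\it subhomogeneous} if its irreducible representations have bounded finite dimension.

\begin{proposition}
All monotone supercongruent maps on $A^+$ are concave if and only if $A$ has no non-zero subhomogeneous closed ideal.
\end{proposition}
\begin{proof}
Suppose that there is no such ideal. For each $m$, the representations $\pi$ with $\dim\pi\ge m$ have zero common kernel, so they are dense in the spectrum of $A$. The function $\pi\mapsto f_\pi(t)$ is continuous by the Dauns-Hofmann theorem. Hence every $f_\pi$ lies in every $\Q_m$. Such a function is the sum of a continuous operator monotone function and a non-negative multiple of $\chi_{(0,\infty)}=\lim_jt^{1/j}$, so it is operator concave. By \eqref{sandwich},
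\[ \lambda f_n(a)+(1-\lambda)f_m(b)\le\varphi(\lambda a+(1-\lambda)b)\qquad(0\le\lambda\le1), \]
and we take the suprema over $n$ and $m$.

Conversely, a non-zero subhomogeneous ideal contains a non-zero ideal $I$ whose irreducible representations all have the same dimension $n$. This is the section algebra of a locally trivial $M_n(\mathbb C)$-bundle \cite{Fe}. So $I$ has a non-zero positive central element $z$, which belongs to $Z$. It suffices to find a continuous $g\in\Q_n$ which is not concave on $M_n(\mathbb C)^+$, and to take $f=zg$.

A smooth $g$ is $n$-monotone if and only if $(g^{(i+j-1)}(t)/(i+j-1)!)_{i,j=1}^n\ge0$ for all $t$. It is $n$-concave if and only if $(g^{(i+j)}(t)/(i+j)!)_{i,j=1}^n\le0$ for all $t$; see \cite{He}. For $t^{1/2}$ and $-t^{-1/2}$ the first matrix is positive definite. Indeed, up to a positive constant, it is the Gram matrix of the functions $s\mapsto(-1)^i(t+s)^{-i}$ for the measure $s^{1/2}ds$, respectively $s^{-1/2}ds$, on $(0,\infty)$.

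Take $\psi\in C_c^\infty(-1,1)$ with $\psi^{(2n)}(0)>0$, and put
\[ g(t)=t^{1/2}+\eps^{2n-1/2}\psi((t-1)/\eps). \]
The perturbation is supported near $1$ and tends to $0$ in $C^{2n-1}$. So $g\in\Q_n$ for small $\eps$. But $g^{(2n)}(1)>0$ for small $\eps$.
\end{proof}

\section{Operator means without upper semi-continuity}
In this section $M$ is an infinite-dimensional factor on a Hilbert space $H$. We describe the operations considered in \cite[Corollary 4.5]{NW} on all of $M^+\times M^+$.

\begin{definition}\rm
A {\it weak connection} is a map $\sigma:M^+\times M^+\to M^+$ which is monotone in both variables and satisfies
\[ c(a\sigma b)c\le(cac)\sigma(cbc)\qquad(a,b,c\in M^+). \]
\end{definition}

The class is closed under sums, positive multiples, exchange of the variables, and pointwise bounded increasing limits. We recall two operations from \cite{AT}. The parallel sum $a:b$ is a weak connection. The shorted operator $S_p(a)$, for a projection $p\in M$, is the largest $x$ with $0\le x\le a$ and $x=pxp$. Both lie in $M$, and
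\begin{equation}\label{var}
\begin{split}
\langle(a:b)\xi,\xi\rangle&=\inf_{\eta\in H}\{\langle a\eta,\eta\rangle+\langle b(\xi-\eta),\xi-\eta\rangle\},\\
\langle S_p(a)\xi,\xi\rangle&=\inf_{\eta\in(\unit-p)H}\langle a(\xi+\eta),\xi+\eta\rangle.
\end{split}
\end{equation}
The {\it connections} of Kubo and Ando \cite{KA} are the operations
\begin{equation}\label{KA}
a\tau b=\lambda a+\mu b+\int_{(0,\infty)}\frac{1+s}{s}\,(a:sb)\,dm(s),
\end{equation}
where $\lambda,\mu\ge0$ and $m$ is a finite positive measure. They are weak connections, are continuous along decreasing sequences, and are determined by their values on scalars.

\begin{example}\rm
Put
\[ [b]a=\sup_n\,(a:nb),\qquad\{b\}a=S_{r(b)}(a). \]
The first is Ando's $b$-absolutely continuous part of $a$ \cite{An}. It is a weak connection, being an increasing limit. The second is one too, because $c(\{b\}a)c$ is majorized by $cac$ and has range projection at most $r(cbc)$. Clearly $[b]a\le\{b\}a$, with equality on scalars. We shall also use that
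\begin{equation}\label{ac}
0\le x\le a,\quad x\le\kappa b\ \text{ for some }\kappa>0\quad\Longrightarrow\quad x\le[b]a,
\end{equation}
which follows from $a:nb\ge\frac n{n+\kappa}x$.
\end{example}

\begin{lemma}\label{closed}
Let $\sigma$ be a weak connection. Then $f(t)=(t\unit)\sigma\unit$ and $g(t)=\unit\sigma(t\unit)$ are scalar functions in $\Q_\infty$, and $g(t)=tf(1/t)$ for $t>0$. Two weak connections with the same $f$ and $g$ agree at $(a,b)$ whenever $a+b$ has closed range.
\end{lemma}
\begin{proof}
The maps $a\mapsto a\sigma\unit$ and $b\mapsto\unit\sigma b$ are monotone and supercongruent. By Corollary \ref{trivial} they are the Borel functional calculi by $f,g\in\Q_\infty$. For invertible $c$, the defining inequality is an equality. Hence $0\sigma0=0$, $g(t)=tf(1/t)$, and $f,g$ determine $a\sigma b$ if $a$ or $b$ is invertible.

Let a projection $p\in M$ commute with $a$ and $b$. Then $p(a\sigma b)p\le(pa)\sigma(pb)\le a\sigma b$, so $p$ commutes with $a\sigma b$. The compression of $(pa)\sigma(pb)$ by $\unit-p$ is at most $0\sigma0$. Therefore, as in \cite{KA},
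\begin{equation}\label{loc2}
p(a\sigma b)=(pa)\sigma(pb).
\end{equation}

Suppose that $a+b$ has closed range, with range projection $e$. After congruence by $(a+b+\unit-e)^{-1/2}$ we may assume that $a+b=e$. Put $p=\chi_{[1/2,1]}(a)$ and $q=e-p$. By \eqref{loc2},
\[ a\sigma b=p\bigl((pa+\unit-p)\sigma(pb)\bigr)+q\bigl((qa)\sigma(qb+\unit-q)\bigr). \]
In each term one of the two arguments is invertible.
\end{proof}

The lower bound in the next theorem is an instance of the functional calculus of Pusz-Woronowicz \cite{PW}, whose construction we use in the proof. Its relation with connections and with $[b]a$ is studied in \cite{HUW} and \cite{AU}.

\begin{theorem}\label{bounds}
For every weak connection $\sigma$ there are a unique connection $\tau$ and unique $\alpha,\beta\ge0$ such that, for all $a,b\in M^+$,
\[ a\tau b+\alpha[b]a+\beta[a]b\ \le\ a\sigma b\ \le\ a\tau b+\alpha\{b\}a+\beta\{a\}b. \]
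Here $\alpha=g(0+)-g(0)$ and $\beta=f(0+)-f(0)$. For any triple $(\tau,\alpha,\beta)$, both bounds are weak connections, and they coincide when $a+b$ has closed range.
\end{theorem}
\begin{proof}
L\"owner's theorem gives a finite positive measure $m$ with
\[ f(t)=f(0+)+g(0+)t+\int_{(0,\infty)}\frac{(1+s)t}{t+s}\,dm(s)\qquad(t>0). \]
Define $\tau$ by \eqref{KA} with $\lambda=g(0)$ and $\mu=f(0)$. Let $L(a,b)$ and $U(a,b)$ denote the lower and the upper bound. They are weak connections with the same scalar values as $\sigma$. For any triple, the scalar values of $L$ and $U$ agree and determine the triple. This proves uniqueness. By Lemma \ref{closed}, $L$, $\sigma$ and $U$ agree whenever $a+b$ has closed range.

Let $x=(a+b)^{1/2}$ and $e=r(x)$. There are $h,k\in(eMe)^+$ with $a=xhx$, $b=xkx$ and $h+k=e$. Since $xH$ is dense in $eH$, \eqref{var} gives $a:sb=x(h:sk)x$ for all $s>0$. Therefore
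\[ a\sigma b\ge x(h\sigma k)x=xL(h,k)x=L(a,b). \]

For the upper bound put $p=r(a)$ and $q=r(b)$. The operator $(p-q)^2$ commutes with $p$ and $q$. So do the projections
\[ e_n=\unit-\chi_{(0,1/n)}((p-q)^2), \]
which increase to $\unit$. Since $(p+q-\unit)^2=\unit-(p-q)^2$, the spectrum of $(p+q-\unit)^2$ on $e_nH$ lies in $[0,1-1/n]\cup\{1\}$. Hence $(p+q)e_n$ has closed range.

Put $a_n=e_n(a+p/n)e_n$ and $b_n=e_n(b+q/n)e_n$. The sum $a_n+b_n$ lies between two positive multiples of $(p+q)e_n$, so it has closed range. As $r(a_n)\le p$ and $r(b_n)\le q$,
\[ e_n(a\sigma b)e_n\le a_n\sigma b_n=U(a_n,b_n)\le a_n\tau b_n+\alpha S_q(a_n)+\beta S_p(b_n). \]
The sequences $a_n$ and $b_n$ are bounded and converge strongly to $a$ and $b$. The quadratic forms in \eqref{var} are infima of continuous functions, hence upper semi-continuous. The same holds for $\tau$ along our sequence, by Fatou's lemma, since the integrand in \eqref{KA} is uniformly bounded. Taking the upper limit at each vector gives $a\sigma b\le U(a,b)$.
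\end{proof}

Setting $\alpha=\beta=0$, we obtain the following strengthening of \cite[Theorem 1.1]{CL}.

\begin{corollary}
A weak connection $\sigma$ is a connection in the sense of Kubo and Ando if and only if
\[ \lim_{t\to0+}(t\unit)\sigma\unit=0\sigma\unit\quad\text{and}\quad\lim_{t\to0+}\unit\sigma(t\unit)=\unit\sigma0. \]
\end{corollary}

It remains to see what lies between the bounds. Part (1) below parallels Kosaki's result \cite{Ko} on normal functionals on finite von Neumann algebras. The use of $g_J(a)$ in part (2) is suggested by the invariant operator ranges of Foia\c s \cite{Fo}.

\begin{theorem}
Let $M$ be an infinite-dimensional factor.
\begin{enumerate}
\item[$(1)$] If $M$ is finite, the weak connections are exactly the operations
\[ a\sigma b=a\tau b+\alpha[b]a+\beta[a]b. \]
\item[$(2)$] If $M$ is infinite and $(\alpha,\beta)\ne(0,0)$, then at least $2^{2^{\aleph_0}}$ weak connections have the given triple $(\tau,\alpha,\beta)$.
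\end{enumerate}
\end{theorem}
\begin{proof}
(1) We show that $w=\{b\}a$ satisfies $w\le[b]a$. Put $q=r(b)$ and $q_n=\chi_{[1/n,\infty)}(b)$. Let $p_n$ be the projection onto the kernel of $(q-q_n)w^{1/2}$. The $p_n$ increase, and $\unit-p_n$ is equivalent to a subprojection of $q-q_n$, whose trace tends to $0$. So $p_n\uparrow\unit$.

The operators $w_n=w^{1/2}p_nw^{1/2}$ increase to $w$. They satisfy $w_n\le a$ and $w_n\le\|w\|q_n\le n\|w\|b$. By \eqref{ac}, $w_n\le[b]a$. Hence the two bounds in Theorem \ref{bounds} coincide.

(2) By symmetry assume that $\beta>0$. Put $t_j=4^{-j^2}$ for $j\in\mathbb N=\{1,2,\dots\}$. For non-empty $J\subset\mathbb N$ define
\[ g_J(t)=\sum_{j\in J}2^{-j^2}\frac t{t+t_j},\qquad\rho_J(a,b)=[g_J(a)]b. \]
The function $g_J$ is continuous, operator monotone, and vanishes only at $0$. For $c\in M^+$ and $\kappa\ge\max(1,\|c\|)$, Lemma \ref{matrix} gives $cg_J(a)c\le\kappa^2g_J(cac)$. Since $[d]b$ does not change when $d$ is multiplied by a positive scalar, $\rho_J$ is a weak connection. It has the same scalar values as $[a]b$, and it increases with $J$.

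Let $\U$ be a free ultrafilter on $\mathbb N$. The non-empty sets outside $\U$ are directed by inclusion, so $\rho_\U=\sup_{J\notin\U}\rho_J$ is a weak connection. Thus
\[ a\tau b+\alpha[b]a+\beta\rho_\U(a,b) \]
is a weak connection with the given triple. There are $2^{2^{\aleph_0}}$ free ultrafilters, and we show that $\rho_\U$ determines $\U$.

If $i\in J$, then $g_J(t_i)\ge\frac12\,2^{-i^2}$. If $i\notin J$, then
\[ g_J(t_i)\le\sum_{j>i}2^{-j^2}+\sum_{j<i}2^{j^2-2i^2}\le5\cdot4^{-i}2^{-i^2}. \]
The factor $M$ contains $B(\ell^2)$ as a unital von Neumann subalgebra. There, let $a$ be diagonal with entries $t_i$. For infinite $K\subset\mathbb N$, let $\xi_K$ have entries $(4^{-i}2^{-i^2})^{1/2}$ for $i\in K$ and $0$ otherwise, and put $b_K=\langle\,\cdot\,,\xi_K\rangle\xi_K$. By the two estimates, $\xi_K\in g_J(a)^{1/2}\ell^2$ if and only if $K\setminus J$ is finite.

For $d\in B(\ell^2)^+$, the condition $\xi_K\in d^{1/2}\ell^2$ means that $b_K\le\kappa d$ for some $\kappa>0$. In that case $[d]b_K=b_K$ by \eqref{ac}. Otherwise $[d]b_K=0$, because $b_K:nd$ is a multiple of $b_K$ majorized by $nd$. Hence $\rho_\U(a,b_K)$ equals $b_K$ if $K\notin\U$, and equals $0$ if $K\in\U$.
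\end{proof}

\begin{remark}\rm
If $M$ has separable predual, $2^{2^{\aleph_0}}$ is the number of all maps $M^+\times M^+\to M^+$, so the count in (2) is exact. We do not give a parametrization of the operations between the two bounds on an infinite factor. The count shows that no parametrization by countably many Borel functions or finite Borel measures on the half-line is possible.
\end{remark}

\end{document}
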